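\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\G}{\hat\Gamma}
\newcommand{\NF}{{\cal N}}
\newcommand{\Oc}{\Omega_{\rm C}}
\newcommand{\Ox}{\Omega_{\rm X}}
\newcommand{\Kc}{K_{\rm C}}
\newcommand{\Uc}{U_{\rm C}}
\newcommand{\rs}{\rho_{\rm S}}
\newcommand{\Fs}{F_{\rm S}}
\newcommand{\Vee}{V_{\rm ee}}

\begin{document}
\title{A sharp bound on correlation in finite temperature density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The correlation free energy of thermal density functional theory is known to be negative. We prove that, for every density $n$ and temperature $\tau$, it is never below $-\frac{1}{4\tau}\iint n(\br)n(\br')/|\br-\br'|^2$. The constant is optimal for each density, since the bound is attained at high temperature and under scaling to low density. Bounds on the components of correlation and on the adiabatic connection follow. The thermal local density approximation violates the new condition.
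\end{abstract}
\maketitle

Simulations of warm dense matter and hot plasmas rest largely on Mermin's density functional theory (DFT)~\cite{M65}, solved in Kohn-Sham (KS) form. Exchange can be computed from the KS orbitals, but correlation must be approximated. Accurate thermal data exist mainly for the uniform gas~\cite{UEG}. Functionals for inhomogeneous systems~\cite{GGA} therefore depend heavily on exact conditions.

Pittalis {\em et al.}~\cite{P11} laid down the basic conditions: the signs of the correlation components, their scaling inequalities, and the adiabatic connection formula. Later work added bounds on the non-interacting functionals~\cite{DT11}, thermal connection formulas~\cite{PB16,MGPS26}, and concavity of the Mermin functional in the temperature~\cite{BSGP16}. None of these says how large correlation can be at a given density and temperature. Nor does its ground-state value set the limit, as the Hubbard dimer shows~\cite{SPB16}.

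The available estimates of size are of three kinds. The Lieb-Oxford inequality~\cite{LO} holds for any density, but does not involve the temperature. Mermin's lower bounds~\cite{M68} do, but concern the classical uniform plasma. Closest to the present work is Seiringer's estimate~\cite{S06}, which carries the ground-state inequalities of Bach and of Graf and Solovej~\cite{BGS} to positive temperature. It controls correlation by the fourth root of the entropy relative to a {\em uniform} ideal gas, with unspecified constants.

Here we (i) prove an entropy inequality valid in every fermionic ensemble, (ii) deduce an explicit lower bound on the correlation free energy of any density, with no remainder term, (iii) turn the sign conditions of Ref.~\cite{P11} for correlation into two-sided bounds, (iv) show that our bound is the exact high-temperature and low-density limit, and (v) test local approximations against it. The limiting value is what a formal second-order expansion of a classical gas suggests. The point is that it bounds quantum electrons at every degeneracy and coupling strength.

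We use atomic units and set Boltzmann's constant to 1. Statistical operators $\G$ act on Fock space and commute with the particle number $\hat N$. The one-body density matrix of $\G$ is $\rho(x,x')$, where $x$ comprises position and spin. We allow any density with $0<\int(1+r)\,n<\infty$ and $\int|\nabla\sqrt n|^2<\infty$, and write $N=\int n$. With the kentropy $K^\tau=T-\tau S$ of Ref.~\cite{P11}, the Mermin functional at coupling constant $\lambda\ge0$ is
\begin{equation}
F^{\tau,\lambda}[n]=\min_{\G\to n}\big\{K^\tau[\G]+\lambda \Vee[\G]\big\}
=\Fs^\tau[n]+\lambda\big(U[n]+\Ox^\tau[n]\big)+\Oc^{\tau,\lambda}[n].
\label{F}
\end{equation}
The minimum is attained by the usual compactness argument, since $K^\tau+\int r\,n$ is, up to constants, the entropy relative to a trapped ideal gas. No $v$-representability is assumed. At $\lambda=0$ the minimizer is the KS ensemble, with kentropy $\Fs^\tau$ and density matrix $\rs$. The Hartree energy is $U$, and $\Ox^\tau=-\frac12\iint|\rs|^2/|\br-\br'|$.

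Let $\Kc^{\tau,\lambda}$ and $\Uc^{\tau,\lambda}$ be the excess of $K^\tau$ and $\Vee$ in the interacting minimizer over their KS values, so that $\Oc=\Kc+\lambda\Uc$. We omit the label $\lambda$ when it equals 1. The conditions of Ref.~\cite{P11} are $\Oc\le0$, $\Uc\le0$, and $\Kc\ge0$. We shall prove
\begin{equation}
-\frac{\lambda^2J[n]}{4\tau}\le\Oc^{\tau,\lambda}[n]\le0,
\qquad
J[n]:=\int d^3r\int d^3r'\,\frac{n(\br)\,n(\br')}{|\br-\br'|^2}.
\label{main}
\end{equation}
Hardy's inequality gives $J\le4N\int|\nabla\sqrt n|^2$, so $J$ is finite.

The proof uses some standard facts about the relative entropy of positive operators, $D(A\|B):=\Tr[A(\ln A-\ln B)-A+B]$. It is nonnegative, is lower semicontinuous, and cannot increase under a completely positive trace-preserving map~\cite{L75}. For $A$ and $B$ of unit trace, $D(pA\|p'B)\ge p\,D(A\|B)$. Expanding in the eigenvectors of $A$ and $B$ gives
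\begin{equation}
D(A\|B)\ge\|\sqrt A-\sqrt B\|^2,\qquad
D(A\|B)\ge\tfrac12\|A-B\|^2\quad{\rm if}\ A,B\le1,
\label{klein}
\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm. For Hermitian matrices, Lieb's inequality~\cite{L73} states that
\begin{equation}
\Tr e^{A+B+C}\le\int_0^\infty dt\;\Tr\big[e^A(t+e^{-B})^{-1}e^C(t+e^{-B})^{-1}\big].
\label{lieb}
\end{equation}

Denote by $\G_\rho$ the quasi-free ensemble with density matrix $\rho$, i.e., the one that obeys Wick's theorem. The nonfreeness~\cite{GM} of $\G$ is $\NF[\G]:=D(\G\|\G_\rho)=S[\G_\rho]-S[\G]$. Because $\ln\G_\sigma$ is a one-body operator,
\begin{equation}
D(\G\|\G_\sigma)=\NF[\G]+d(\rho\|\sigma),\qquad
d(\rho\|\sigma):=D(\rho\|\sigma)+D(1-\rho\|1-\sigma).
\label{pyth}
\end{equation}
Also $K^\tau[\G]=K^\tau[\G_\rho]+\tau\NF[\G]$, so the KS ensemble is $\G_{\rs}$. The function $t\ln t+(1-t)\ln(1-t)$ has second derivative at least 4, which makes $K^\tau[\G_\rho]-2\tau\Tr\rho^2$ convex in $\rho$. Applying this on the segment from the minimizer $\rs$ to $\rho$ yields, for any $\G\to n$,
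\begin{equation}
K^\tau[\G]-\Fs^\tau[n]\ge\tau\NF[\G]+2\tau\|\rho-\rs\|^2 .
\label{gap}
\end{equation}

We now show that interaction energy can be saved only at a definite cost in nonfreeness. Consider first a finite set of orthonormal spin orbitals, labeled $x,y,z$, with $\rho_{xy}=\langle a_y^\dagger a_x\rangle$ and $n_x=\rho_{xx}$. Let $M$ be a real, positive semidefinite matrix with $0\le M_{xy}\le\frac23$. Set $u_{xy}=-\ln(1-M_{xy})$ and $V_u=\frac12\sum_{xy}u_{xy}\langle a_x^\dagger a_y^\dagger a_ya_x\rangle$. For Hermitian $X$, define the quadratic form
\begin{equation}
G[X]:=\frac12\sum_{xy}\Big\{M_{xy}X_{xx}X_{yy}-\big(M_{xy}+\tfrac14M_{xy}^2\big)|X_{xy}|^2\Big\}.
\end{equation}
The claim is that every ensemble satisfies
\begin{equation}
\NF[\G]+V_u[\G]\ge G[\rho].
\label{key}
\end{equation}
The right side is essentially a Hartree-Fock energy in which the interaction is replaced by its Mayer function $1-e^{-u}$.

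To prove Eq.~(\ref{key}), we let electrons be detected at a slow rate and condition on the outcome. Conditioning to remove correlations is an idea borrowed from stochastic localization~\cite{E} and from product-state approximations~\cite{BH}. The loss of entropy under random removal of particles has been studied for classical counting variables~\cite{Y09}.

Fix $\epsilon>0$, put $P=V_u+\epsilon N-G[\rho]$, and let $\G$ minimize the continuous function $\NF+P$ over all ensembles. For small $s>0$, make the measurement with operators
\begin{equation}
A_0=(1-s)^{\hat N/2},\qquad A_z=\sqrt s\,(1-s)^{\hat N/2}a_z .
\end{equation}
Since $\sum_bA_b^\dagger A_b=(1-s)^{\hat N}+s\hat N(1-s)^{\hat N-1}\le1$, one further outcome, of probability $O(s^2)$, completes it. Outcome $b$ has probability $p_b$ and leaves a state $\G_b$ with density matrix $\rho_b$. Here $p_z=sn_z+O(s^2)$, and outcomes with $n_z=0$ are omitted. The same outcome turns $\G_\rho$ into another quasi-free state, whose density matrix we call $\sigma_b$. For $a_z$ this follows from Wick's theorem, and $A_0$ merely reweights independent occupations. Monotonicity of $D$ and Eq.~(\ref{pyth}) give
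\begin{equation}
\NF[\G]\ge\sum_bp_b\,\big\{\NF[\G_b]+d(\rho_b\|\sigma_b)\big\}.
\label{chain}
\end{equation}
As $s\to0$, the matrix $\rho_z$ tends to the density matrix $\sigma'$ of $a_z\G a_z^\dagger/n_z$, and $\sigma_z$ tends to
\begin{equation}
\sigma=\rho-\phi\phi^\dagger,\qquad\phi_x=\rho_{xz}/\sqrt{n_z}.
\end{equation}
The orbital $\phi$ is the exchange hole of the detected electron, and $\phi^\dagger\phi\le1$. We suppress the dependence of $\phi$, $\sigma$, $\sigma'$, and quantities built from them, on $z$.

On average, the measurement removes each electron with probability $s$, up to $O(s^2)$. It thus multiplies $\rho$ and $N$ by $1-s$, and $V_u$ by $1-2s$. Because $G$ is quadratic and $\rho_0-\rho=O(s)$,
\begin{equation}
\sum_bp_bP[\G_b]=P[\G]-s\Big\{2V_u+\epsilon N-2G[\rho]+\sum_zn_zG[\sigma'-\rho]\Big\}+O(s^2).
\label{drift}
\end{equation}
Let $u_z$ and $M_z$ be the diagonal matrices with entries $u_{zy}$ and $M_{zy}$, so that $2V_u=\sum_zn_z\Tr u_z\sigma'$. No $\G_b$ has a lower value of $\NF+P$ than $\G$. Combining Eqs.~(\ref{chain}) and (\ref{drift}), dividing by $s$, and letting $s\to0$, we find
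\begin{equation}
R:=\sum_zn_z\Big\{d(\sigma'\|\sigma)+\Tr u_z\sigma'+G[\sigma'-\rho]\Big\}-2G[\rho]\le-\epsilon N .
\label{R}
\end{equation}
If we can show that $R\ge0$, the minimizer must be the vacuum, where $\NF+P=0$. Equation (\ref{key}) then follows as $\epsilon\to0$.

To bound $R$, introduce the Hartree-Fock field of the exchange hole,
\begin{equation}
h=m-k,\qquad m_{xy}=\delta_{xy}\sum_{x'}M_{xx'}|\phi_{x'}|^2,\qquad k_{xy}=\phi_xM_{xy}\phi_y^* .
\end{equation}
We have $\psi^\dagger h\psi=\frac12\sum_{xy}M_{xy}|\phi_x\psi_y-\phi_y\psi_x|^2\ge0$, while $k\ge0$ and $m\le\frac23$. Hence $0\le h\le\frac23$.

Write $\sigma'-\rho=\Delta-\phi\phi^\dagger$, with $\Delta=\sigma'-\sigma$. The part of $G$ that is linear in $M$ vanishes on $\phi\phi^\dagger$ and has the cross term $-\Tr h\Delta$. On $\Delta$ it is at least $-\frac13\|\Delta\|^2$, because its Hartree term is nonnegative. The part quadratic in $M$ is at least $-\frac18(\frac23\|\Delta\|+\|k\|)^2\ge-\frac16\|\Delta\|^2-\frac3{16}\|k\|^2$. Therefore
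\begin{equation}
G[\sigma'-\rho]\ge-\Tr h\Delta-\tfrac12\|\Delta\|^2-\tfrac3{16}\|k\|^2 .
\end{equation}
By Eq.~(\ref{klein}), the term $D(1-\sigma'\|1-\sigma)$ in $d$ compensates $-\frac12\|\Delta\|^2$. Moreover $2G[\rho]=\sum_zn_z\Tr M_z\sigma-Q/4$, where $Q=\sum_{xy}M_{xy}^2|\rho_{xy}|^2$. This leaves
\begin{equation}
R\ge\frac Q4+\sum_zn_z\Big(I_z-\tfrac3{16}\|k\|^2\Big),\qquad
I_z:=D(\sigma'\|\sigma)+\Tr(u_z-h)\sigma'+\Tr(h-M_z)\sigma .
\label{R2}
\end{equation}

Next we eliminate $\sigma'$. Since $D(\sigma'\|e^{\ln\sigma+h-u_z})\ge0$, the first two terms of $I_z$ sum to at least $\Tr\sigma-\Tr e^{\ln\sigma+h-u_z}$. (Here $\sigma$ is understood as the limit of $\sigma$ plus a small positive constant.) Apply Eq.~(\ref{lieb}) with $A=\ln\sigma$, $B=h$, and $e^C=e^{-u_z}=1-M_z$. With $g=(t+e^{-h})^{-1}$ and $g_0=(t+1)^{-1}$, positivity of $(g-g_0)M_z(g-g_0)$ means that
\begin{equation}
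gM_zg\ge g_0(gM_z+M_zg)-g_0^2M_z .
\end{equation}
The integrals over $t$ are $\int g^2=e^h$, $\int g_0^2=1$, and $\int g_0g=1+h/2+q$. Here $q=(h/2)\coth(h/2)-1$ lies between $0$ and $h^2/12$. Thus
\begin{equation}
I_z\ge c_z-\Tr\sigma(e^h-1-h)+2\,{\rm Re}\,\Tr\sigma qM_z,\qquad c_z:={\rm Re}\,\Tr h\sigma M_z .
\end{equation}
Put $\alpha_z=\|h\sqrt\sigma\|$. On the spectrum of $h$ we have $e^h-1-h\le\frac23h^2$, so the second term is at least $-\frac23\alpha_z^2$. By the Schwarz inequality, the third is at least $-\frac16\alpha_z\|hM_z\sqrt\sigma\|$. Because $m$ commutes with $M_z$, we may write $hM_z=M_zh-[k,M_z]$, which gives $\|hM_z\sqrt\sigma\|\le\frac23(\alpha_z+\|k\|)$. Collecting terms,
\begin{equation}
I_z\ge c_z-\alpha_z^2+\tfrac29\alpha_z^2-\tfrac19\alpha_z\|k\|\ge c_z-\alpha_z^2-\tfrac1{72}\|k\|^2 .
\label{Iz}
\end{equation}

Two sums over $z$ remain, and both are controlled by the Pauli principle, $\rho\le1$. For the first, let $\rho^{(2)}$ be the pair density matrix of $\G_\rho$, let $\hat M$ multiply pair functions by $M_{xy}$, and set $W=\hat M\rho^{(2)}\hat M\ge0$. For given $z$, decompose $\sigma=\sum_j\psi_j\psi_j^\dagger$. Every $\psi_j$ vanishes at $z$, because $\sigma_{zz}=0$. With $\phi\wedge\psi=\phi\otimes\psi-\psi\otimes\phi$,
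\begin{equation}
\rho^{(2)}=\sum_j|\phi\wedge\psi_j\rangle\langle\phi\wedge\psi_j|+\sum_{j<l}|\psi_j\wedge\psi_l\rangle\langle\psi_j\wedge\psi_l| .
\end{equation}
Direct substitution shows that $\langle zy|\hat M|\psi_j\wedge\psi_l\rangle=0$ and
\begin{equation}
\langle zy|\hat M|\phi\wedge\psi_j\rangle=\sqrt{n_z}\,(M_z\psi_j)_y,\qquad
\langle zy|(\rho\otimes1)\hat M|\phi\wedge\psi_j\rangle=\sqrt{n_z}\,(h\psi_j)_y .
\end{equation}
It follows that ${\rm Re}\sum_y\langle zy|(\rho\otimes1)W|zy\rangle=n_zc_z$, while $\sum_y\langle zy|(\rho\otimes1)W(\rho\otimes1)|zy\rangle\ge n_z\alpha_z^2$. Summing over $z$,
\begin{equation}
\sum_zn_z(c_z-\alpha_z^2)\ge\Tr\big\{[(\rho-\rho^2)\otimes1]\,W\big\}\ge0 .
\label{sum1}
\end{equation}
For the second sum, the matrices with entries $\Lambda_{xy}=|\rho_{xy}|^2$ and $M_{xy}^2$ are positive semidefinite, by Schur's product theorem. Row $x$ of $\Lambda$ sums to $(\rho^2)_{xx}\le n_x$. With $\nu$ the diagonal matrix of the $n_x$, this implies $0\le\Lambda\le\nu$, and so $\Lambda\nu^{-1}\Lambda\le\Lambda$. Hence
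\begin{equation}
\sum_zn_z\|k\|^2=\sum_{xy}M_{xy}^2\,(\Lambda\nu^{-1}\Lambda)_{xy}\le Q .
\label{sum2}
\end{equation}
Equations (\ref{R2}), (\ref{Iz}), (\ref{sum1}), and (\ref{sum2}) give $R\ge(\frac14-\frac3{16}-\frac1{72})\,Q\ge0$. This proves Eq.~(\ref{key}).

The inequality carries over to the continuum, with integrals in place of sums. Let $M(|\br-\br'|)$ be positive definite, with $0<M\le\frac23$ and $\ln M$ Lipschitz continuous, and let $V_u[\G]$ be finite. Divide space into cubes and evaluate $M$ at their centers. Choose an orthonormal basis in which each orbital lives in one cube, and restrict $\G$ to finitely many of these orbitals. Restriction cannot increase $\NF$. As orbitals are added, each sum in Eq.~(\ref{key}) converges monotonically to the integral with the corresponding step kernel. The step kernels are bounded by a fixed multiple of the original ones, so dominated convergence applies as the cubes shrink.

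We can now treat the Coulomb repulsion. What is needed is a positive definite function that stays below the Mayer function, but not by much. Take
\begin{equation}
f(t)=\begin{cases}2/3-4t/27,&t\le3/2,\\ 1/t-1/(2t^2),&t\ge3/2.\end{cases}
\end{equation}
The Coulomb energy of two unit spherical shells of diameter $a$, at distance $t$, is $w_a=2/a-t/a^2$ for $t<a$ and $1/t$ otherwise. Since $f=\frac32\int_{3/2}^\infty da\,w_a/a^2$, it is positive definite in three dimensions. Furthermore,
\begin{equation}
\frac1t-\frac1{2t^2}\le f(t)\le1-e^{-1/t}.
\label{fb}
\end{equation}
For $t\ge3/2$ this is Taylor's theorem. For $t\le3/2$, the left side is concave and $f$ is its tangent at $3/2$, while $e^{-1/t}\le t/e\le\frac13+\frac{4t}{27}$.

Choose any $\kappa\ge0$, and set $M(r)=e^{-\kappa r}f(\tau r/\lambda)$, which meets the conditions above. Equation (\ref{fb}) and the convexity of $-\ln(1-M)$ give
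\begin{equation}
\tau u\le\frac{\lambda e^{-\kappa r}}r,\qquad
\tau M\ge\Big(\frac\lambda r-\frac{\lambda^2}{2\tau r^2}\Big)e^{-\kappa r}.
\label{uM}
\end{equation}
Abbreviate $M'=M+M^2/4$. Minimizing over the value of $\rho(x,x')$ at each point,
\begin{equation}
2|\rho-\rs|^2-\frac{M'}2|\rho|^2\ge-\frac{2M'}{4-M'}|\rs|^2\ge-\frac u2|\rs|^2,
\label{point}
\end{equation}
because $4M'/(4-M')\le2M/(2-M)\le u$. Adding Eqs.~(\ref{gap}) and (\ref{key}), and using Eqs.~(\ref{uM}) and (\ref{point}), we obtain
\begin{equation}
K^\tau[\G]-\Fs^\tau[n]+\tau V_u[\G]\ge\frac\tau2\iint M\,n\,n+\lambda\Ox^\tau[n].
\end{equation}
The rest of the interaction, $(1-e^{-\kappa r})/r$, is positive definite and equals $\kappa$ at the origin. By Onsager's argument~\cite{O39}, its expectation value is at least its Hartree energy minus $\kappa N/2$. Thus every $\G\to n$ obeys
\begin{equation}
K^\tau[\G]-\Fs^\tau[n]+\lambda\big(\Vee[\G]-U[n]-\Ox^\tau[n]\big)
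\ge-\frac{\lambda\kappa N}2-\frac{\lambda^2}{4\tau}\iint\frac{n(\br)\,n(\br')\,e^{-\kappa|\br-\br'|}}{|\br-\br'|^2}.
\label{all}
\end{equation}
At $\kappa=0$, minimizing the left side proves Eq.~(\ref{main}). For bulk matter, where $J$ grows faster than $N$, one keeps $\kappa>0$. The double integral is at most $(4\pi/\kappa)\int n^2$, and optimizing $\kappa$ gives the size-extensive form
\begin{equation}
\Oc^\tau[n]\ge-\Big(\frac{2\pi N}\tau\int d^3r\,n^2\Big)^{1/2}.
\label{bulk}
\end{equation}

The components of correlation are bounded as well. Insert the minimizer for one coupling constant $\lambda$ into Eq.~(\ref{all}) written for another, $\lambda'$, with $\kappa=0$. Then $\Kc^{\tau,\lambda}+\lambda'\Uc^{\tau,\lambda}\ge-\lambda'^2J/4\tau$ for all $\lambda'>0$. Optimizing $\lambda'$ and using $\Oc\le0$,
\begin{equation}
\frac\tau{J[n]}\big(\Uc^{\tau,\lambda}[n]\big)^2\le\Kc^{\tau,\lambda}[n]\le-\lambda\,\Uc^{\tau,\lambda}[n]\le\frac{\lambda^2J[n]}\tau .
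\label{comp}
\end{equation}
The last inequality follows from the first two. The first strengthens $\Kc\ge0$, by stating the least kentropy that a given gain in potential energy must cost. The last confines the adiabatic connection integrand, $\Ox^\tau+\Uc^{\tau,\lambda}$, to the wedge between $\Ox^\tau$ and $\Ox^\tau-\lambda J/\tau$.

Under uniform scaling, $n_\gamma(\br)=\gamma^3n(\gamma\br)$, we have $J[n_\gamma]=\gamma^2J[n]$. The bound is therefore invariant when the temperature is scaled by $\gamma^2$, as prescribed in Ref.~\cite{P11}:
\begin{equation}
-\frac{J[n]}{4\tau}\le\Oc^{\gamma^2\tau}[n_\gamma]\le0\qquad\text{for all }\gamma>0.
\label{scal}
\end{equation}
At positive temperature, correlation thus stays finite in the high-density limit, whatever the degeneracies of the KS spectrum. The formula of Ref.~\cite{P11} that extracts exchange as the limit of $\Omega_{\rm XC}^{\gamma^2\tau}[n_\gamma]/\gamma$ has an error of at most $J/(4\tau\gamma)$.

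Next, we show that Eq.~(\ref{main}) is sharp. Fix $n$, and let $\tau\to\infty$ with $\ell:=\lambda/\tau\to0$. The first step is to see that $\rs$ becomes local and nondegenerate. Let $\rho_\pm=e^{\pm i{\bf q}\cdot\br}\rs e^{\mp i{\bf q}\cdot\br}$. Their mean $\bar\rho$ has density $n$, and its kinetic energy exceeds that of $\rs$ by $Nq^2/2$. Its entropy exceeds that of $\rs$ by $\frac12\sum_\pm d(\rho_\pm\|\bar\rho)$, which is at least $\frac14\|\sqrt{\rho_+}-\sqrt{\rho_-}\|^2$ by Eq.~(\ref{klein}). Since $\rs$ minimizes the kentropy,
\begin{equation}
\iint|\sqrt{\rs}(x,x')|^2\sin^2[{\bf q}\cdot(\br-\br')]\le\frac{Nq^2}{2\tau}.
\end{equation}
Letting $q\to0$ along each axis gives $\iint|\sqrt{\rs}(x,x')|^2|\br-\br'|^2\le3N/2\tau$. Hence $\|[\sqrt{\rs},\chi]\|\to0$ for every Lipschitz function $\chi(\br)$. The same holds for any bounded $\chi$, by approximation, because $\|[\sqrt{\rs},\chi]\|^2\le4\int n|\chi|^2$.

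Partition space into $L$ cells, with indicator functions $\chi_i$ and populations $N_i=\int\chi_in$. Define $\rho_i=\sqrt{\rs}\,\chi_i\sqrt{\rs}$, so that $\sum_i\rho_i=\rs$. The trace norm of $\rho_i-\chi_i\rs\chi_i$ is at most $2\sqrt N\|[\sqrt{\rs},\chi_i]\|$, and so tends to zero. This has two consequences. The density $n_i\le n$ of $\rho_i$ converges to $\chi_in$ in $L^1$. Also, the largest eigenvalue of $\rs$ is asymptotically at most $\max_iN_i$. As the partition is arbitrary, that eigenvalue tends to zero, and so does $\Tr\rs^2$.

The second step is to build a correlated ensemble whose density matrix is exactly $\rs$. Set $E_i=(1-\delta)\chi_i+\delta/L$ and $\tilde\rho_i=E_i^{-1/2}\rho_iE_i^{-1/2}$. If $\delta\to0$ slowly enough, the largest eigenvalue of $\tilde\rho_i$ tends to zero and $\Tr\tilde\rho_i\to N_i$. On $L$ copies of the one-electron space, let $\tilde\Gamma$ be the product of the quasi-free states of the $\tilde\rho_i$. Embed the physical space isometrically by $\psi\mapsto(E_1^{1/2}\psi,\dots,E_L^{1/2}\psi)$. The restriction of $\tilde\Gamma$ to this subspace is the KS ensemble.

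Let $\Pi_i$ project onto the states in which copy $i$ is empty. Its average is $p_i=\det(1-\tilde\rho_i)\to e^{-N_i}$. For fixed real numbers $c_{ij}$, put
\begin{equation}
Y=\sum_{i<j}c_{ij}(p_i-\Pi_i)(p_j-\Pi_j).
\end{equation}
This operator is bounded, has zero mean, and commutes with $\tilde\Gamma$. So $\tilde\Gamma(1-\ell Y)$ is a statistical operator for small $\ell$. Emptying copy $i$ removes $\rho_i$ from the restricted density matrix. The restriction of $\tilde\Gamma(1-\ell Y)$ is therefore
\begin{equation}
\G=\G_{\rs}-\ell\sum_{i<j}c_{ij}p_ip_j\big(\G_{\rs}-\G_{\rs-\rho_i}-\G_{\rs-\rho_j}+\G_{\rs-\rho_i-\rho_j}\big).
\label{trial}
\end{equation}
The bracket is a second difference, so $\G$ has density matrix $\rs$. Its kinetic energy is then the KS value, and monotonicity of $D$ gives
\begin{equation}
K^\tau[\G]-\Fs^\tau=\tau D(\G\|\G_{\rs})\le\tau\big\langle(1-\ell Y)\ln(1-\ell Y)\big\rangle
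=\frac{\lambda^2}{2\tau}\Big\{\sum_{i<j}c_{ij}^2\,p_i(1-p_i)\,p_j(1-p_j)+O(\ell)\Big\}.
\end{equation}
By Wick's theorem, the repulsion energy of the bracket in Eq.~(\ref{trial}) is
\begin{equation}
\iint\frac{n_i(\br)\,n_j(\br')}{|\br-\br'|}-{\rm Re}\iint\frac{\rho_i(x,x')\,\rho_j(x',x)}{|\br-\br'|}.
\end{equation}
The first term tends to the Coulomb energy $U_{ij}$ between $\chi_in$ and $\chi_jn$, by dominated convergence. The second is bounded by $\iint_{|\br-\br'|<a}n\,n/|\br-\br'|+\Tr\rs^2/a$ for any $a>0$, and so tends to zero. Using $\G$ in Eq.~(\ref{F}) and choosing the best $c_{ij}$,
\begin{equation}
\limsup\frac\tau{\lambda^2}\,\Oc^{\tau,\lambda}[n]\le-\frac12\sum_{i<j}\frac{U_{ij}^2}{(e^{N_i}-1)(e^{N_j}-1)},
\end{equation}
where cells with $N_i=0$ are omitted.

Finally, take the cells to be small cubes filling a large box, together with the outside of the box. Each $U_{ij}$ is at least $N_iN_j$ divided by the greatest distance between the two cubes. As the cubes shrink and the box grows, $\max_iN_i\to0$, and Fatou's lemma shows that the right side is in the limit at most $-J/4$. With Eq.~(\ref{main}), this establishes the first of the limits
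\begin{equation}
\frac\tau{\lambda^2}\,\Oc^{\tau,\lambda}\to-\frac J4,\qquad
\frac\tau\lambda\,\Uc^{\tau,\lambda}\to-\frac J2,\qquad
\frac\tau{\lambda^2}\,\Kc^{\tau,\lambda}\to\frac J4 .
\label{lim}
\end{equation}
The other two follow because Eq.~(\ref{comp}) implies $(\tau\Uc/\lambda+J/2)^2\le J\,(\tau\Oc/\lambda^2+J/4)$. The first inequality of Eq.~(\ref{comp}) is therefore sharp too. The scaling relation of Ref.~\cite{P11} can be written $\Oc^\tau[n_\gamma]=\gamma^2\,\Oc^{\tau/\gamma^2,1/\gamma}[n]$, so Eq.~(\ref{lim}) also covers low densities at any fixed temperature:
\begin{equation}
\lim_{\tau\to\infty}\tau\,\Oc^\tau[n]=-\frac{J[n]}4,\qquad
\lim_{\gamma\to0}\frac{\Oc^\tau[n_\gamma]}{\gamma^2}=-\frac{J[n]}{4\tau}.
\label{lim2}
\end{equation}

We close by comparing these exact results with approximations. The local density approximation (LDA) inherits all the conditions of Ref.~\cite{P11} from the uniform gas, but it does not inherit Eq.~(\ref{main}). At high temperature, its correlation free energy density takes the Debye-H\"uckel form~\cite{UEG}
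\begin{equation}
\omega_{\rm C}^{\rm unif}(n)\simeq-\frac23\sqrt{\frac\pi\tau}\;n^{3/2}.
\label{DH}
\end{equation}
By Fatou's lemma, any nonpositive local functional with this limit is of magnitude at least $\tau^{-1/2}$, up to a constant. It thus violates Eq.~(\ref{main}) for {\em every} density once $\tau$ is large enough, and its ratio to the exact value diverges. For $n=e^{-2r}/\pi$ one finds $J=2/3$, so $\Oc^\tau\ge-1/(6\tau)$. The integral of Eq.~(\ref{DH}) is $-16/(81\sqrt\tau)$, which breaks the bound for $\tau>(27/32)^2\approx0.71$ hartree. The physical reason is that the Debye length $\kappa_D^{-1}=(\tau/4\pi n)^{1/2}$ eventually exceeds the size of any finite system.

A generalized gradient approximation fails in the same way if its enhancement factor for correlation is nonnegative and keeps a positive limit as $\tau\to\infty$ at fixed $n$ and $\nabla n$. The usual reduced gradient, $|\nabla n|/n^{4/3}$, does not change in this limit and cannot supply the required suppression. The variable $|\nabla n|/(\kappa_Dn)$ grows as $\sqrt\tau$, and is a natural candidate for doing so.

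In summary, the thermal correlation free energy of any density lies between zero and its own high-temperature asymptote, $-J[n]/4\tau$. The bound involves only the density, and its constant cannot be improved. It becomes empty as $\tau\to0$, and we make no claim that the constant in its bulk form, Eq.~(\ref{bulk}), is optimal. Equations (\ref{main}), (\ref{comp}), and (\ref{lim2}) can be checked for any proposed functional without a many-body calculation, and they constrain a regime that the uniform gas does not describe.

\end{document}
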